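# SUPERSINGULAR CURVES AND THE INTEGRAL TATE CONJECTURE

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper deals with the integral structure of motivic cohomology over a finite field $\mathbb F_q$ of characteristic $p$. For a smooth projective variety $X$ of dimension $d$, Geisser [4] studies the conjecture that the Weil-étale group $H^{2n}_W(X,\mathbb Z(n))$ is an integral model of $H^{2n}(X,\mathbb Z_l(n))$. Even where this is known, it shows only that a multiple of each class is algebraic. For divisors and zero-cycles, Kummer theory and class field theory remove the multiple. The first difficult case is that of one-cycles, measured by

$$Z_l(X)=\operatorname{coker}\big(CH_1(X)\otimes\mathbb Z_l\to H^{2d-2}(X,\mathbb Z_l(d-1))\big).$$

Let $N$ be even. We call a smooth projective geometrically connected curve *supersingular of level $N$* if the Frobenius endomorphism $\pi$ of its Jacobian satisfies $\pi^N=q^{N/2}$. Every curve with supersingular Jacobian has a level, and for elliptic curves one can take $N=24$.

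**Theorem 1.1.** *Let $X$ be any smooth projective variety over $\mathbb F_q$, let $C$ be supersingular of level $N$, and let $l\nmid pN$. Then the projection induces an isomorphism*

$$Z_l(X\times C)\xrightarrow{\sim} Z_l(X).$$

No conjecture is assumed, $X$ need not lift to characteristic zero, and its cohomology may have torsion. The theorem comes from a statement in weight one half. If $q$ is a square, let $\mathbb Z_l(\frac12)$ be the free module of rank one on which the arithmetic Frobenius acts as $\sqrt q$.

**Theorem 1.2.** *Let $q$ be a square, $l\neq p$ odd, and $X$ smooth and projective of dimension $d$. Then the push-forward*

$$\bigoplus_{D\to X}H^1(D,\mathbb Z_l(\tfrac12))\to H^{2d-1}(X,\mathbb Z_l(d-\tfrac12))$$

*is surjective, where $D$ runs through the smooth projective curves mapping to $X$.*

Dually, curves detect $H^2(X,\mathbb Q_l/\mathbb Z_l(\frac12))$, just as closed points detect $H^1(X,\mathbb Q_l/\mathbb Z_l)$. For surfaces we obtain two consequences.

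**Theorem 1.3.** *Let $C_1,\dots,C_r$ be supersingular of level $N$, let $l\nmid pN$, and let $S$ be a smooth projective surface satisfying Tate's conjecture over $\mathbb F_{q^N}$. For $V=S\times C_1\times\dots\times C_r$ and every $n$, the map $CH^n(V)\otimes\mathbb Z_l\to H^{2n}(V,\mathbb Z_l(n))$ is surjective.*

**Theorem 1.4.** *Let $S$ be any smooth projective surface, $C$ supersingular of level $N$, and $l\nmid pN$.*

*i) The group $H^3_{nr}(S\times C,\mathbb Q_l/\mathbb Z_l(2))$ is divisible.*

*ii) If $S$ lies in Soulé's class $A(\mathbb F_q)$, for example if $S$ is an abelian surface, a product of curves or a Fermat surface, then this group is zero, and*

$$CH^2(S\times C)\otimes\mathbb Z_l\cong H^4_W(S\times C,\mathbb Z(2))\otimes\mathbb Z_l\cong H^4(S\times C,\mathbb Z_l(2)).$$

Colliot-Thélène and Kahn [1, question 5.4] ask whether $H^3_{nr}$ vanishes for all threefolds over finite fields. Scavia and Suzuki [13] recently proved this for the cube of the Fermat cubic, with small restrictions on $p$ and $l$. Earlier results on the product of a curve and a surface, such as [2], need hypotheses on the Galois action which do not survive extension of the base field. The general results on one-cycles, due to Schoen [11] over $\bar{\mathbb F}_q$ and to Scavia and Suzuki [13] for almost all $l$, assume Tate's conjecture for all surfaces. That conjecture is now known for abelian varieties [8] and is claimed in general in the preprint [14]. We use neither result: all our cycles come from Tate's theorem of 1966 [15].

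We fall short of the main conjectures of [4]. Nothing new is proved about finite generation or about Tate's conjecture with rational coefficients. The method also leaves out $l=2$, $l=p$ and curves $C$ which are not supersingular.

The proof uses a family of curves mapping to $X$ and carrying an action of $\mu_m$, over a field whose Frobenius inverts $\mu_m$. A parity argument forces a supersingular factor into the Jacobian of each member defined over an extension of odd degree. The monodromy is large enough to prescribe the class of this factor in $X$.

The use of Chebotarev's theorem to prescribe Abel-Jacobi invariants is due to Schoen [12]; see also [13] and Schnell's tube mapping [10]. Section 3 is a unitary variant of Janssen's theory of vanishing lattices [5] and uses Eichler's transformations. Eigenvalues forced by a Frobenius exchanging dual eigenspaces appear in work of Ulmer [16]. Supersingular elliptic curves serve as a half Tate twist in Ramachandran [9].

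## 2. Half-integral twists

In sections 2 to 5, $k$ is a finite field with $q$ elements, $q$ is a square, and $l\ne p$ is odd. Cohomology is continuous étale cohomology. We write $\varphi$ for the arithmetic Frobenius of $k$ and put $\psi=\varphi/\sqrt q$. For $X$ smooth and projective of dimension $d$, let

$$H_i(\bar X)=H^{2d-i}(\bar X,\mathbb Z_l(d)),\qquad H(X)=H^{2d-1}(X,\mathbb Z_l(d-\tfrac12)).$$

These groups are covariant in $X$, and the Hochschild-Serre spectral sequence gives

$$0\to H_2(\bar X)_\psi\to H(X)\to H_1(\bar X)^\psi\to 0.\tag{1}$$

Let $H(X)^c$ be the submodule generated by the images of the groups $H(D)$ for curves $D\to X$, which need not be geometrically connected. Theorem 1.2 says that $H(X)^c=H(X)$.

If $k'/k$ has degree $e$, the push-forward $H(X_{k'})\to H(X)$ respects these submodules. On the left term of (1) it induces the projection $H_2(\bar X)_{\psi^e}\to H_2(\bar X)_\psi$, and on the right term the map $1+\psi+\dots+\psi^{e-1}$. It is surjective if $l\nmid e$. Hence in proving theorem 1.2 we may replace $k$ by an extension of degree prime to $l$. We may also assume that $X$ is geometrically connected of positive dimension.

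For an ample curve $D$ on a smooth projective surface $Y$, put $H_2(\bar Y,\bar D)=H^2(\bar Y-\bar D,\mathbb Z_l(2))$.

**Lemma 2.1.** *Let $D$ be smooth. If the image of $u\in H_2(\bar Y)$ in $H_2(\bar Y,\bar D)$ lies in the image of $\psi-1$, then the class of $u$ in $H(Y)$ comes from $H(D)$.*

*Proof.* We have the localization sequence $H(D)\to H(Y)\to H^3(Y-D,\mathbb Z_l(\frac32))$. Since $Y-D$ is affine, its last term is $H_2(\bar Y,\bar D)_\psi$. □

## 3. Unitary transvections

Let $K$ be a finite unramified extension of $\mathbb Q_l$ with a non-trivial involution $a\mapsto\bar a$, ring of integers $R$ and residue field $\kappa$. The fixed rings are $K^+$, $R^+$ and $\kappa^+$. Every unit of $R^+$ is a norm from $R$.

A *form* is a pairing $h$, linear in the first variable, with $h(y,x)=-\overline{h(x,y)}$. For a finitely generated $R$-module $V$ with a form, let $W(V)$ be the quotient of $V/l$ by its radical. We call $\delta\in V$ *admissible* if $h(\delta,\delta)=0$ and $h(V,\delta)=R$, and use the same word for $V/l$. An isotropic vector $\delta$ defines the isometry

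$$T_\delta(x)=x+h(x,\delta)\delta .$$

If $e,f$ are isotropic with $h(e,f)=1$, and $w$ is orthogonal to both, then

$$f+w+\big(a-\tfrac12h(w,w)\big)e\tag{2}$$

is admissible for every $a$ fixed by the involution.

We need two facts about finite groups, for a $\kappa$-vector space $W$ of dimension $n\geq6$.

1. An irreducible subgroup of $SL(W)$ generated by transvections is conjugate to the special linear, symplectic or special unitary group of $\kappa_0^n$, for a subfield $\kappa_0\subseteq\kappa$ [17, 18]. Here we use that $l$ is odd.
2. If $W$ has a non-degenerate form, then $H^1(SU(W),W^\vee)=0$ [6].

**Lemma 3.1.** *Let $W$ be non-degenerate of dimension at least $6$. Let $G$ be generated by the $T_\delta$, where $\delta$ runs through a single $G$-orbit of isotropic vectors spanning $W$. Suppose that the orbit contains $\delta$ and $\zeta\delta$, with $\kappa=\mathbb F_l(\zeta)$. Then $G=SU(W)$.*

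*Proof.* A non-zero $G$-stable subspace pairs non-trivially with some $\delta$, hence contains it, hence is $W$. So fact 1 applies. The line $\kappa\delta$ is the center of a transvection of $G$, so it is rational over $\kappa_0$. An element of $G$ acts on it by $\zeta$, so $\kappa_0=\kappa$.

The groups $SL_n(\kappa)$ and $Sp_n(\kappa)$ contain groups of transvections of order $|\kappa|$ with a given center, while in $SU(W)$ these groups have order $|\kappa^+|$. Thus $G$ is a special unitary group, and equals $SU(W)$ by comparing orders. □

**Proposition 3.2.** *Let $M$ be a finitely generated $R$-module with a form, and $V$ a submodule generated by a set $\Delta$ of admissible vectors of $V$. Let $\Gamma\subseteq\operatorname{Aut}(M)$ be the closed subgroup generated by the $T_\delta$, $\delta\in\Delta$. Suppose that $W=W(V)$ has dimension at least $6$ and that $\Gamma$ maps onto $SU(W)$.*

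*a) $\Gamma$ is transitive on the admissible vectors of $V$. In particular, it contains $T_\delta$ for each of them.*

*b) If $x,x'\in M$ satisfy $x-x'\in V$, $h(x,x)=h(x',x')$ and $h(x,V)=h(x',V)=R$, then $x'\in\Gamma x$.*

*Proof.* a) We can replace $V$ by the free module on a sufficiently large finite subset of $\Delta$, with the induced form, because admissible vectors lift to admissible vectors.

We first work modulo $l$. Let $J$ be the radical of $V/l$. The image $\bar\Gamma$ of $\Gamma$ lies in $\operatorname{Hom}(W,J)\rtimes SU(W)$. Since $W^\vee$ is irreducible over $\mathbb F_l$ with endomorphism ring $\kappa$, we have $\bar\Gamma\cap\operatorname{Hom}(W,J)=\operatorname{Hom}(W,J')$ for a subspace $J'\subseteq J$. By fact 2, $J/J'$ has a $\bar\Gamma$-stable complement $W'$ in $(V/l)/J'$. Each $\delta\in\Delta$ pairs non-trivially with $W'$, so it lies in $W'$. As $\Delta$ generates $V$, we get $J'=J$. Now $SU(W)$ is transitive on non-zero isotropic vectors, so $\bar\Gamma$ is transitive on the admissible vectors of $V/l$. In particular, each of them lifts to an admissible $\delta$ with $T_\delta\in\Gamma$.

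Let $x$ and $x'=x+l^jy$ be admissible, with $j\geq1$. Modulo $l$, the vector $y$ lies in

$$\Theta=\{y\in V/l : h(x,y)\in\kappa^+\}.$$

We claim that the vectors $h(x,\delta)\delta$, for $\delta\in V/l$ admissible, generate $\Theta$ as a group. Scaling $\delta$ shows that they include all admissible $y$ with $h(x,y)\in\kappa^+-\{0\}$. So they include the non-zero $\kappa^+$-multiples of the vectors (2), formed with $e=x$. Comparing $w$ with $-w$, we find that the group they generate contains $\kappa^+f$, $\kappa^+x$, every $w$, and $\kappa^+h(w,w)x$. Choosing $w$ with $h(w,w)\ne0$ gives $\kappa x$, and the claim follows.

Since $T_\delta^{l^j}x=x+l^jh(x,\delta)\delta$, some element of $\Gamma$ carries $x$ to $x'$ modulo $l^{j+1}$. We conclude by induction and compactness.

b) Fix an admissible $e\in V$. As $\Delta$ generates $V$, there is an admissible $\delta$ with $h(x,\delta)=1$, and likewise for $x'$. By a), and because $\Gamma$ acts trivially on $M/V$, we can assume that $h(x,e)=h(x',e)=1$.

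Write $V=(Re\oplus Rf)\perp V_1$ with $e,f$ a hyperbolic pair. Then $x'-x\in Re\oplus V_1$. If $w\in V_1$ is admissible, $\Gamma$ contains

$$T_{e+w}T_e^{-1}T_w^{-1}:\ y\mapsto y+h(y,e)w+h(y,w)e,$$

which moves $x$ by $w$ modulo $Re$. The module $V_1$ contains a hyperbolic pair, so by (2) its admissible vectors generate it as a group. Hence we can assume that $x'=x+ae$. The equality $h(x,x)=h(x',x')$ now says that $a\in R^+$. Finally, $T_{ue}x=x+u\bar u e$ for a unit $u$, and the elements $u\bar u$ generate $R^+$ as a group. □

An antilinear bijection $\theta$ is *antiunitary* if $h(\theta x,\theta y)=h(y,x)$.

**Lemma 3.3.** *Let $\theta$ be antiunitary on a non-degenerate $K$-vector space $L$.*

*a) If $\dim L$ is odd, then $\theta$ has a non-zero fixed vector.*

*b) Let $\dim L$ be even, and let $\Omega$ be a non-empty $l$-adically open subset of the non-zero isotropic vectors. Then the group generated by the $T_\delta$, $\delta\in\Omega$, contains an element $\gamma$ such that $\gamma\theta$ has no non-zero fixed vector.*

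*Proof.* The pairing $b(x,y)=h(x,\theta y)$ is $K$-bilinear and non-degenerate, and

$$b(x,y)-b(y,x)=b((1-\theta^2)x,y).\tag{3}$$

a) The left side of (3) is alternating, so it has a kernel. Thus $\theta^2x=x$ for some $x\neq0$. For $\eta\ne0$ with $\bar\eta=-\eta$, the vectors $x+\theta x$ and $\eta(x-\theta x)$ are fixed, and one of them is non-zero.

b) The set $\Omega$ is Zariski dense in the isotropic cone, an irreducible quadric over $K^+$. So the Zariski closure of our group contains all $T_\delta$, and therefore is $SU(L)$. Since $SU(L)\otimes_{K^+}K=SL(L)$, the group is Zariski dense in $SL(L)$.

Replacing $\theta$ by $\gamma\theta$ replaces $b$ by $b_\gamma(x,y)=b(\gamma^{-1}x,y)$. The function $\det(b_\gamma-b_\gamma^t)$ on $SL(L)$ is not zero, because over $\bar K$ some $b_\gamma$ is alternating. Choose $\gamma$ in our group at which it does not vanish. By (3), $1-(\gamma\theta)^2$ is invertible. □

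## 4. Vanishing cycles

Choose a prime $m\equiv5 \bmod 8$ which is a non-residue modulo $l$, and also modulo $p$ if $p$ is odd. By quadratic reciprocity, $l$ and $p$ are non-residues modulo $m$. So they have even order, and $-1$ is a power of each. Let $Q=p^s\equiv-1 \bmod m$ with $s\mid m-1$. Then $l\nmid s$. Extending $k$ by degree $4s$, we can assume that $k$ contains $k_0=\mathbb F_Q$ and that $n=[k:k_0]$ is divisible by $4$.

Put $\mu=\mu_m(\bar k)$. Let $R$ be a local factor of $\mathbb Z_l[\mu]$ on which $\mu$ acts non-trivially. Inversion on $\mu$ induces a non-trivial involution of $R$, so that $R$ is as in section 3. We write $M_R$ for the corresponding direct summand of a $\mathbb Z_l[\mu]$-module $M$.

The Frobenius $\varphi_0$ of $k_0$ inverts $\mu$. Hence it acts antilinearly on $H_i(\bar Y)_R$ whenever $Y$ is a $k_0$-variety with an action of $\mu_m$. Choose $c\in R$ with $c\bar c=-Q$, and put $\theta=c^{-1}\varphi_0$. Then $\theta^2=-\varphi_0^2/Q$ and $\theta^n=\psi$.

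**Proposition 4.1.** *After extending $k_0$ and $k$ by a common degree prime to $nl$, there is a smooth projective geometrically connected surface $Y$ over $k_0$ with a free action of $\mu_m$, and a morphism $f:Y_k\to X$, with the following properties.*

*a) $H_1(\bar Y)_R$ has odd rank over $R$.*

*b) Every $x\in H_1(\bar X)^\psi$ is of the form $f_*x_Y$, with $x_Y\in H_1(\bar Y)_R$ and $\theta x_Y=x_Y$.*

*c) Every $y\in H_2(\bar X)$ is of the form $f_*\sum_{j=0}^{n-1}\theta^ju$, with $u\in H_2(\bar Y)_R$.*

*Proof.* Let $X'$ be the Weil restriction of $X\times\mu_m$ from $\mu_{m,k}$ to $k_0$, with $\mu_m$ acting by translation. Geometrically it is a product of $mn$ conjugates of $X$. Let $C_0$ be the smooth projective curve $y^2+y=x^m$, with $\mu_m$ acting on $x$. Its genus is $(m-1)/2$, and $H_1(\bar C_0)_R$ has rank one.

The fixed locus of $\mu_m$ on $Z=X'\times C_0$ has codimension at least $3$. By Bertini's theorem, after an extension as in the statement, a linear section of $Z/\mu_m$ is a smooth surface avoiding the image of the fixed locus. Let $Y$ be its inverse image in $Z$. Since $Z-Y$ is smooth and a union of $\dim Z-2$ affine open sets, the map $H_i(\bar Y)\to H_i(\bar Z)$ is bijective for $i\le1$ and surjective for $i=2$. So $H_1(\bar Y)_R$ has rank $n\,b_1(X)+1$, which proves a).

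Let $f$ be the projection to the factor $X$ indexed by $1\in\mu$ and the given embedding of $k$. The projections to all the factors give a map

$$H_i(\bar X')_R\to\bigoplus_{j=0}^{n-1}\theta^j\big(R\otimes H_i(\bar X)\big),$$

which is bijective for $i=1$ and surjective for $i=2$. On the target, $f_*$ kills the summands with $j\neq0$, and is $\frac1m\operatorname{Tr}_{R/\mathbb Z_l}\otimes1$ on the remaining one. Choose $r\in R$ of trace $m$. For b) take $x_Y=\sum_j\theta^j(r\otimes x)$, which is fixed because $\theta^n=\psi$. For c) take any lift $u$ of $r\otimes y$. □

Let $P$ be the complete linear system of a high power of a very ample line bundle on $Y/\mu_m$, and $U\subset P$ the locus of smooth curves. For $t\in P$, let $D_t\subset Y$ be the inverse image of the corresponding curve. Over $\bar k$, the complement $\Sigma=P-U$ is an irreducible hypersurface, and its generic point corresponds to a curve on $Y/\mu_m$ with a single node [3, XVII].

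Let $\eta$ be a geometric generic point of $U$, and put

$$H=H_1(D_\eta)_R,\qquad \tilde V=H_2(Y_\eta,D_\eta)_R,\qquad V=\ker\big(H\to H_1(\bar Y)_R\big).$$

There is an exact sequence of $\pi_1(U)$-modules

$$0\to H_2(\bar Y)_R\to\tilde V\to H\to H_1(\bar Y)_R\to0.\tag{4}$$

After choosing a generator of $\mathbb Z_l(1)$, the Weil pairing gives a perfect form $h(x,y)=\sum_{\zeta\in\mu}\langle x,\zeta y\rangle\,\zeta$ on $H$. We pull it back to $V$ and $\tilde V$. If $g\in\pi_1(U)$ has odd degree $e\in\hat{\mathbb Z}$, then $g$ is antilinear and

$$h(gx,gy)=Q^e\,\overline{h(x,y)}.\tag{5}$$

The rank of $H$ is $2g_0-2$, where $g_0$ is the genus of $D_\eta/\mu$. By proposition 4.1 a), **the rank of $V$ is odd**. The space $V_K=V\otimes_RK$ is non-degenerate by the hard Lefschetz theorem for $H^1(\bar Y)$. Hence $H_K=V_K\perp V_K^\perp$, with $V_K^\perp\cong H_1(\bar Y)_R\otimes_RK$.

**Proposition 4.2.** *The image of $\pi_1(\bar U)$ is a group $\Gamma$ satisfying the hypotheses of proposition 3.2, both for the pair $V\subseteq H$ and for the pair $\tilde V\subseteq\tilde V$.*

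*Proof.* Let $\sigma$ be a geometric generic point of $\Sigma$. The curve $D_\sigma$ has $m$ nodes, permuted by $\mu$. The module $\Phi$ of vanishing cycles is free of rank one over $\mathbb Z_l[\mu]$, and there is an exact sequence

$$\Phi\to H_2(Y_\eta,D_\eta)\to H_2(Y_\sigma,D_\sigma)\to0.\tag{6}$$

Let $\delta\in\tilde V$ be the image of the vanishing cycle of one node. It is isotropic. Since $Y$ is constant over $P$, the family of pairs $(Y,D_t)$ has the same vanishing cycles and the same variation as the family $D_t$. The total space of the latter is regular. So the Picard-Lefschetz formula [3, XIII, XV] shows that inertia along $\Sigma$ acts on $\tilde V$ and on $H$ through the full group $T_\delta^{\mathbb Z_l}$. By purity, and because $\bar P$ is simply connected, $\Gamma$ is topologically generated by the $T_{\delta'}$ with $\delta'\in\Delta=\Gamma\delta$.

We show that $\Delta$ generates $\tilde V$, and hence $V$. Let $\lambda:\tilde V\to\mathbb Z/l$ vanish on $R\Delta$. Let $\mathcal F^i$ be the constructible sheaf on $\bar P$ with stalks $H^i_c(\bar Y-D_t,\mathbb Z/l)$. It vanishes for $i<2$, since $\bar Y-D_t$ is smooth and affine. The functional $\lambda$ is $\Gamma$-invariant, so it is a section of $\mathcal F^2$ over $\bar U$. By (6) it extends over the generic point of $\Sigma$. It is therefore defined on a general line $L\subset\bar P$. Now

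$$H^0(L,\mathcal F^2)=H^2_c\big(\{(y,t)\in\bar Y\times L : y\notin D_t\},\mathbb Z/l\big).$$

The variety on the right is an $\mathbb A^1$-bundle over the complement $Y^\circ$ of the base points of the pencil. Its $H^2_c$ is $H^0_c(Y^\circ,\mathbb Z/l(-1))=0$. Thus $\lambda=0$.

If $r=\dim_\kappa H_1(\bar Y)_R/l$, then $\dim W(V)\geq2g_0-2-2r$, which is at least $6$ when $P$ is large. As $\Delta$ is one orbit and spans $W(V)=W(\tilde V)$, its elements are admissible.

Finally, the variety of pairs $(y,t)$ with $y$ a singular point of $D_t$ is a projective bundle over $\bar Y$, hence irreducible. So the decomposition group of $\Sigma$ in $\pi_1(\bar U)$ permutes the $m$ nodes transitively. A vanishing cycle is determined by its node up to sign, so $\Delta$ contains $\zeta\delta$ or $-\zeta\delta$ for a generator $\zeta$ of $\mu$. By lemma 3.1, $\Gamma$ maps onto $SU(W(V))$. □

## 5. Supersingular factors

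For $g\in\pi_1(U)$ of odd degree $e$, put

$$\theta_g=c^{-1}(-Q)^{(1-e)/2}\,g .$$

This operator acts on (4) and depends continuously on $g$. It is antiunitary by (5), it acts on $H_i(\bar Y)_R$ as $\theta^e$, and $\theta_g^n=g^n/Q^{en/2}$.

If $g$ is the Frobenius element of a closed point $t$, a fixed vector of $\theta_g$ belongs to a supersingular factor of the Jacobian of $D_t$. Lemma 3.3 a) shows that $V$ always contains such a vector. This allows us to pass from an arbitrary $g$ to Frobenius elements.

**Proposition 5.1.** *Let $g\in\pi_1(U)$ have degree $1$, and let $v\in H$ be fixed by $\theta_g$. Suppose that the orthogonal projection $v'$ of $v$ to $V_K$ satisfies $h(v',v')\ne0$. Then there exist*

1. *an element $\gamma\in\pi_1(\bar U)$ fixing $v$, and fixing all lifts of $v$ to $\tilde V$ if $v\in V$;*
2. *Frobenius elements $g_i$ of closed points of $U$, converging to $\gamma g$ in $\operatorname{Aut}(H)\times\operatorname{Aut}(\tilde V)\times\hat{\mathbb Z}$;*
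3. *vectors $v_i\in v+V$, converging to $v$, with $\theta_{g_i}v_i=v_i$.*

*Proof.* Let $L$ be the orthogonal complement of $v'$ in $V_K$. It is non-degenerate, of even dimension, and stable under $\theta_g$. Let $\Omega$ be the set of admissible vectors of $V$ lying in $L$. It is open among the isotropic vectors of $L$. It is also non-empty: $V$ contains two orthogonal hyperbolic pairs $e_1,f_1$ and $e_2,f_2$, and some primitive vector of $Re_1\oplus Re_2$ is orthogonal to $v$.

Each $\delta\in\Omega$ lifts to an admissible vector of $\tilde V$, which lies in $\Delta$ by propositions 3.2 a) and 4.2. So an element of $\pi_1(\bar U)$ acts as the corresponding transvection on both $H$ and $\tilde V$. This element fixes $v$ and its lifts. By lemma 3.3 b), there is a product $\gamma$ of such elements and their inverses for which $\theta_{\gamma g}$ has no non-zero fixed vector in $L$. The fixed vectors of $\theta_{\gamma g}$ in $V_K$ then form the line $K^+v'$.

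Chebotarev's theorem provides the $g_i$, and we can assume that their degrees are odd. By lemma 3.3 a), $\theta_{g_i}$ fixes a primitive vector $w_i\in V$. Passing to a subsequence, the $w_i$ converge to a non-zero fixed vector of $\theta_{\gamma g}$. After multiplying all $w_i$ by one element of $K^+$, they converge to $v'$.

The vector $v-v'\in V_K^\perp$ is fixed by $\theta$, hence by every $\theta_{g_i}$. So $v_i=v-v'+w_i$ is fixed by $\theta_{g_i}$, converges to $v$, and lies in $v+V$ for large $i$. □

*Proof of theorem 1.2.* Fix $g_0\in\pi_1(U)$ of degree $1$. In applying proposition 5.1, we let $t_i$ be the closed point belonging to $g_i$, and $e_i$ its degree over $k_0$. For large $i$ we have $e_i\equiv1 \bmod nl$. The field $k_i=k\otimes_{k_0}k_0(t_i)$ then has degree $e_i$ over $k$, and its normalized Frobenius $\psi_i$ acts on (4) as $\theta_{g_i}^n$. Let $D_i\subset Y_{k_i}$ be the curve corresponding to $t_i$.

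We first show that $H(X)^c$ maps onto $H_1(\bar X)^\psi$. Given $x\in H_1(\bar X)^\psi$, choose $x_Y$ as in proposition 4.1 b), and lift it to $v\in H$. Adding an element of $V$, we can arrange that $h(v,V)=R$ and $h(v',v')\neq0$. Indeed, the first condition is open and non-empty, and the second holds on a dense set.

The vectors $\theta_{g_0}v$ and $v$ satisfy the hypotheses of proposition 3.2 b). So there is $g\in\pi_1(\bar U)g_0$ with $\theta_gv=v$. Proposition 5.1 gives $v_i\in H_1(\bar D_i)^{\psi_i}$ with $f_*v_i=x$. By (1), $v_i$ lifts to $H(D_i)$. The image of this lift in $H(X)^c$ maps to $e_ix$, and $e_i$ is a unit.

It remains to show that $H(X)^c$ contains $H_2(\bar X)_\psi$. Given $y\in H_2(\bar X)$, choose $u$ as in proposition 4.1 c). Choose $\tilde v\in\tilde V$ with $h(\tilde v,\tilde v)$ a unit, and let $v\in V$ be its image. Since $u$ lies in the radical of $\tilde V$, proposition 3.2 b) gives $g\in\pi_1(\bar U)g_0$ with

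$$\theta_g\tilde v=\tilde v+u .$$

Apply proposition 5.1 to $g$ and $v$. The displayed equation also holds for $\gamma g$. Lift the $v_i$ to vectors $\tilde v_i$ converging to $\tilde v$. Then $u_i=\theta_{g_i}\tilde v_i-\tilde v_i$ lies in $H_2(\bar Y)_R$ and converges to $u$, and

$$(\psi_i-1)\tilde v_i=\sum_{j=0}^{n-1}\theta_{g_i}^j u_i .$$

By lemma 2.1, the class of the right side in $H(Y_{k_i})$ comes from $H(D_i)$. Pushing forward to $X$, we see that $H(X)^c$ contains the class of $f_*\sum_j\theta_{g_i}^ju_i$ in $H_2(\bar X)_\psi$. These elements converge to $y$. A submodule of the finitely generated $\mathbb Z_l$-module $H(X)$ is closed, so $H(X)^c$ contains the class of $y$. The theorem now follows from (1). □

## 6. Integral cycle maps, Examples

*Proof of theorem 1.1.* A zero-cycle of degree one on $C$ gives a decomposition

$$H^{2d}(X\times C,\mathbb Z_l(d))=H^{2d}(X,\mathbb Z_l(d))\oplus H^{2d-1}\big(X,H^1(\bar C,\mathbb Z_l)(d)\big)\oplus H^{2d-2}(X,\mathbb Z_l(d-1)),$$

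compatible with cycle classes. The push-forward to $X$ is the projection to the third summand. So we have to show that the first two summands consist of algebraic classes.

The first summand is the pro-$l$ part of $\pi_1^{ab}(X)$. By Chebotarev's theorem it is generated by the classes of the curves $\{x\}\times C$.

For the second summand we can pass to $\mathbb F_{q^N}$, because $l\nmid N$. Then $H^1(\bar C,\mathbb Z_l)$ is a sum of copies of $\mathbb Z_l(-\frac12)$. By theorem 1.2, the summand is generated by the images of the groups $H^1(D,H^1(\bar C,\mathbb Z_l)(1))$, for curves $D\to X$. Such a group is a direct summand of $H^2(D\times C,\mathbb Z_l(1))$. The latter is $\operatorname{Pic}(D\times C)\otimes\mathbb Z_l$, by Tate's theorem [15] and the Kummer sequence. □

*Proof of theorem 1.3.* Again we pass to $\mathbb F_{q^N}$. By [15], $H^1(\bar C_i)\otimes H^1(\bar C_j)(1)$ has a $\mathbb Z_l$-basis of divisor classes. By the Künneth formula, the cohomology of $\bar C_1\times\dots\times\bar C_r$ is then a direct sum of modules $\alpha\cdot\mathbb Z_l$ and $\alpha\cdot H^1(\bar C_i)$, where the $\alpha$ are products of divisor classes.

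Cup product with the $\alpha$ gives a corresponding decomposition of complexes. So $H^{2n}(V,\mathbb Z_l(n))$ is generated by products of algebraic classes with classes pulled back from the groups $H^{2j}(S\times C_i,\mathbb Z_l(j))$. This reduces us to $V=S\times C$.

For $n=1$ the cokernel of the cycle map is torsion free by the Kummer sequence, and it has rank zero by the hypothesis and [15]. For $n=2$ it is $Z_l(S)=0$, by theorem 1.1. For $n=3$ it vanishes by Chebotarev's theorem. □

*Proof of theorem 1.4.* Let $V=S\times C$.

i) By [1, théorème 2.2], the quotient of $H^3_{nr}(V,\mathbb Q_l/\mathbb Z_l(2))$ by its maximal divisible subgroup is the torsion subgroup of $Z_l(V)$. By theorem 1.1, $Z_l(V)\cong Z_l(S)\cong T_l\operatorname{Br}S$, which is torsion free.

ii) The threefold $V$ lies in $A(\mathbb F_q)$. By [4, theorem 8.5], the groups $H^i_W(V,\mathbb Z(2))$ are finitely generated, and become $H^i(V,\mathbb Z_l(2))$ after tensoring with $\mathbb Z_l$. By weights they are finite for $i\leq3$. Hence [4, theorems 6.1 and 6.2] give $H^4_{\text{ét}}(V,\mathbb Z(2))\cong H^4_W(V,\mathbb Z(2))$. Consider the exact sequence [7]

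$$0\to CH^2(V)\to H^4_{\text{ét}}(V,\mathbb Z(2))\to H^3_{nr}(V,\mathbb Q/\mathbb Z(2))\to0 .$$

Its last term is finitely generated and torsion, hence finite. The $l$-part is divisible by i), hence zero. □

In the situation of ii), the $l$-part of the factor $|H^4_W(V,\mathbb Z(2))_{tor}|$ in the formula of [4, theorem 8.1] for $\zeta(V,s)$ at $s=2$ is therefore the order of the $l$-primary torsion of the Chow group $CH^2(V)$.

*Example.* Let $E$ be a supersingular elliptic curve and $l\geq5$, $l\ne p$. Over every finite extension of $\mathbb F_q$, the group $H^3_{nr}(-,\mathbb Q_l/\mathbb Z_l(2))$ vanishes for $A\times E$ and for $D_1\times D_2\times E$, where $A$ is any abelian surface and $D_1,D_2$ are any smooth projective curves. Taking $D_1,D_2$ of genus at least $2$ and replacing $E$ by a Hermitian curve of genus at least $2$ gives threefolds of general type with the same property, for $l\nmid pN$.
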